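# Complete Spin-Wave Spectrum of Weak Ferromagnetic Fermi Liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the transverse spin-wave spectrum of a weak ferromagnetic Fermi liquid at all wave vectors and for any finite number of Landau parameters. One finite tridiagonal matrix gives the number of Silin-like modes and their end points. We show that the usual kinetic equation becomes unstable beyond a critical wave vector even without collisions, and that imposing the equilibrium condition with a positive exchange stiffness removes every transverse instability. We also obtain a sharp bound on the intensity of the gapped modes that is independent of the interaction, and a criterion for their existence at finite polarization.

Spin waves entered Landau's theory of Fermi liquids [1] through the work of Silin on paramagnets [2] and of Abrikosov and Dzyaloshinskii on ferromagnets [3]. For weak ferromagnets, Petkova [4] and Bedell and Blagoev [5] found that the parameter $F_1^a$ splits a gapped, Silin-like mode from the Stoner continuum. Zhang, Farinas and Bedell [6] calculated its neutron line for MnSi, and Saslow and Sun [7] extended the underlying spin-current equation to two Fermi surfaces. Mineev [8] showed that collisions make the long-wavelength Goldstone mode of the same theory grow, and concluded that an isotropic Fermi liquid cannot be a stable ferromagnet. The explicit results of Refs. [4–8] rest on $F_0^a$ and $F_1^a$. They leave open how many modes a general interaction supports, where these modes end, and how strong they can be.

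Here we keep arbitrarily many Landau parameters and all distortions of the Fermi surface. The main results are these: (i) The number of modes above and below the continuum is given exactly by Eq. (6), and their end points are the roots of one determinant; (ii) The Goldstone branch is convex and increasing, is never crossed by a Silin-like mode, and becomes unstable at a wave vector $q_c$. This instability and Mineev's both disappear when equilibrium is imposed and a gradient energy is included; (iii) The gapped excitations carry at most the fraction $1-y/\operatorname{artanh}y$ of the spectral weight, where $y$ is the wave vector in units of the Fermi-surface splitting, and the first Silin-like mode can come arbitrarily close to this bound; (iv) Silin-like modes persist at finite polarization, as anticipated in Ref. [5]. All of these are statements about the kinetic equations specified below, which we do not derive from a microscopic Hamiltonian.

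We drop the superscript $a$ on the Landau parameters and let $F_l=0$ for $l>L$, with $L\ge1$ arbitrary. Put

$$a_l=1+\frac{F_l}{2l+1},\qquad A_l=\frac{F_l}{a_l}.$$

The $A_l$ are the harmonics of the forward scattering amplitude. As in Refs. [4–6], $a_0=-\epsilon<0$ and $a_l>0$ for $l\geq1$. Let $K$ multiply the $l$th spherical harmonic by $a_l$, let $\Pi$ project onto $l\ge1$, and let $x=\hat p\cdot\hat q$. The linearized equation for the transverse distortion $\nu(\hat p)$, Eq. (3) of Ref. [4], is

$$(\omega-qv_Fx-\Delta)\nu-(b+qv_Fx)(K-1)\nu=-(b+qv_Fx)\,\delta B-\frac{i}{\tau_D}\Pi K\nu. \tag{1}$$

Here $b=2M_0/N(0)$, $M_0$ is the magnetization, $\Delta=-bF_0$ is the Stoner gap, and $\tau_D$ is the spin-diffusion lifetime. With

$$q_0=\frac b{v_F},\quad y=\frac q{q_0},\quad W=1+yx,\quad \Omega=\frac\omega b-\epsilon,\quad\gamma=\frac1{b\tau_D},$$

Eq. (1) becomes

$$\Omega\nu=(W-i\gamma\Pi)K\nu-W\delta B. \tag{2}$$

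Until further notice $\gamma=\delta B=0$. Since $K-1$ has finite rank, the continuum is $1-y\le\Omega\le1+y$. A mode is a nonzero solution $u=K\nu$, with $\Omega$ outside this interval, of

$$T(\Omega)u=0,\qquad T(\Omega)=\Omega K^{-1}-W. \tag{3}$$

This symmetric form goes back to Mermin's treatment of zero sound [9]. Scalar products are averages over the Fermi surface. The helicity $m$ about $\hat q$ is conserved and $\pm m$ are equivalent, so we take $m\ge0$. There are no modes with $m>L$. In the normalized harmonics $e_l$, $l\ge m$, the operator $x$ is tridiagonal, with

$$\langle e_{l-1},xe_l\rangle=\sqrt{(l^2-m^2)/(4l^2-1)}.$$

Related chains in angular momentum have been used for two-dimensional liquids [10].

At $q=0$ the solutions are $\Omega=a_l$, that is, $\omega=\Delta+bF_l/(2l+1)$. The value $l=0$ gives the Goldstone mode and the others give the Silin-like modes. Their expansions at small $q$ are known from the paramagnetic case [11]. To go beyond small $q$ we examine Eq. (3) at the edges of the continuum.

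Write $\operatorname{ind}X$ for the largest dimension of a subspace on which the quadratic form of $X$ is negative. The operator $G=1-K^{-1}$ has eigenvalues $A_l/(2l+1)$, and

$$T(1\pm y)=\pm y\,\big(1\mp x-t_\pm G\big),\qquad t_\pm=1\pm q_0/q .$$

The reflection $x\to-x$ commutes with $G$, so both edges are governed by the form $1-x-tG$. Let $w_l=(l+m)!/(l-m)!$ and $u=\sum_l\sqrt{(2l+1)w_l}\,d_le_l$, with finitely many nonzero $d_l$. Such $u$ are dense, so they suffice to compute the index. Using $w_{l+1}(l+1-m)=w_l(l+1+m)$ we find

$$\langle u,(1-x-tG)u\rangle=\sum_{l\ge m}w_l\left[(l+m+1)|d_{l+1}-d_l|^2-tA_l|d_l|^2\right].$$

At fixed $d_L$, the infimum of the difference terms with $l\ge L$ is, by the Cauchy–Schwarz inequality,

$$|d_L|^2\Big/\sum_{l\ge L}\frac1{w_l(l+m+1)}=2m\,w_L|d_L|^2 .$$

The sum diverges for $m=0$. For $m>0$ it telescopes, because its terms are $(w_l^{-1}-w_{l+1}^{-1})/2m$. The infimum is approached by tails that are linear in $d_L$, so eliminating the tail preserves the index. In the variables $\sqrt{w_l}\,d_l$, $m\le l\le L$, what remains is the symmetric tridiagonal matrix $Q_m(t)$ with entries

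$$Q_{ll}=2l+1-tA_l\ \ (l<L),\qquad Q_{LL}=L+m-tA_L,\qquad Q_{l-1,l}=-\sqrt{l^2-m^2}. \tag{4}$$

If $\mathcal N_m(t)$ is the number of its negative eigenvalues, then

$$\operatorname{ind}T(1+y)=\mathcal N_m(t_+),\qquad \operatorname{ind}[-T(1-y)]=\mathcal N_m(t_-). \tag{5}$$

The matrix $Q_m(0)$ is positive definite for $m>0$. For $m=0$ it is semidefinite, with the single null vector $(1,\dots,1)$. Hence the matrix $Q'(t)$, obtained from $Q_0(t)$ by deleting the row and column $l=0$, is positive definite at $t=0$.

We can now state the first result. *There is a wave vector $q_c$, with $q_0<q_c<\Delta/v_F$, such that for $q>0$, $q\ne q_c$, the numbers of undamped modes of helicity $m$ above and below the continuum are*

$$\boxed{\;n^+_m=\mathcal N_m\!\left(1+\frac{q_0}q\right)-\delta_{m0},\qquad n^-_m=\mathcal N_m\!\left(1-\frac{q_0}q\right)+\delta_{m0}\operatorname{sgn}(q_c-q).\;} \tag{6}$$

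*For $q<q_c$ the spectrum is real. For $q>q_c$ there is in addition exactly one complex-conjugate pair, with $m=0$.* For $m=0$ and $q>q_c$, and only there, we assume

$$c\equiv\sqrt{\epsilon a_1/3}<1,\qquad Q'(t_*)\ge0,\qquad t_*=\frac{\epsilon+c}{1+\epsilon}. \tag{7}$$

Since $t_*\to0$ as $\epsilon\to0$, this holds for every sufficiently weak ferromagnet. For $L=1$ it holds whenever $c<1$ and $F_1\le3/2$, which covers the parameters of Refs. [4,6].

The case $m>0$ is immediate. There $K>0$, and $T(\Omega)=K^{-1/2}(\Omega-K^{1/2}WK^{1/2})K^{-1/2}$. The modes are therefore eigenvalues of a self-adjoint operator, and the indices (5) count those lying above and below the continuum. The same argument applies to $m=0$ whenever $a_0>0$, and then gives Eq. (6) without the terms $\delta_{m0}$.

We turn to $m=0$ with $a_0<0$, and first to the Goldstone mode. Put $z=\omega/b=\Omega+\epsilon$, so that $T_{00}=-z/\epsilon$ and $T_{01}=-y/\sqrt3$. Consider the set

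$$\mathcal C=\{(y,\Omega):\ y\ge0,\ T(\Omega)\le0\}.$$

It is closed and convex, because $T$ is affine in $(y,\Omega)$. For $y>0$ its points satisfy $-\epsilon<\Omega\le1-y$. The first inequality follows from $T_{01}\neq0$, and the second from the position of the continuum. Hence $y$ has a largest value $y_c<1+\epsilon$ on $\mathcal C$, and we define $q_c=y_cq_0$.

To see that $y_c>1$, take $y=1$, $\Omega=-\delta<0$, and $\alpha=\min_{l\ge1}a_l^{-1}$. Then

$$-T\ge1+x+\alpha\delta-(\alpha+\epsilon^{-1})\,\delta\,|e_0\rangle\langle e_0| .$$

The right side is strictly positive if

$$(\alpha+\epsilon^{-1})\,\delta\,\langle(1+x+\alpha\delta)^{-1}\rangle=\tfrac12(\alpha+\epsilon^{-1})\,\delta\ln(1+2/\alpha\delta)<1 .$$

This is true for small $\delta$, and strict positivity persists for $y$ slightly above 1.

At $(y,\Omega)=(0,0)$ we have $-T=1$. Interpolating between this point and a point of $\mathcal C$ with $y=y_c$, we find for every $y<y_c$ a value $\Omega_*<1-y$ at which $R=-T(\Omega_*)$ is strictly positive. Then

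$$T(\Omega)=R^{1/2}\left[(\Omega-\Omega_*)S-1\right]R^{1/2},\qquad S=R^{-1/2}K^{-1}R^{-1/2}.$$

The operator $S$ is self-adjoint and invertible, and like $K$ it has exactly one negative eigenvalue. The modes are $\Omega_*+1/\lambda$, with $\lambda$ an eigenvalue of $S$, so they are real. Exactly one of them, the Goldstone mode $\Omega_G$, lies below $\Omega_*$. The index of $-T(1-y)$ counts the modes between $\Omega_*$ and $1-y$. The index of $T(1+y)$ counts the modes above $1+y$ together with the Goldstone mode. This proves Eq. (6) for $q<q_c$.

The same factorization shows that $\Omega_G(y)$ is the lower boundary of $\mathcal C$. It is therefore convex. It has a strict minimum at $y=0$, so it is strictly increasing. All other $m=0$ modes lie above $\Omega_*$. For $y<1$ we may take $\Omega_*=0$, which separates the Goldstone mode from the modes of every helicity. Thus *the Goldstone branch has no maximum and is not crossed by a Silin-like mode, whatever the Landau parameters.* Ref. [4] suggested a crossing and a maximum for strongly negative $F_1$. Neither occurs.

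To see what happens at $q_c$ we eliminate the harmonics $l\ge1$. Let a prime denote restriction to them, and let $H'=K'^{1/2}W'K'^{1/2}$. The Schur complement of $T'$ in $T$ is $[\Sigma(z)-z]/\epsilon$, where

$$\Sigma(z)=c^2y^2\langle e_1,(H'+\epsilon-z)^{-1}e_1\rangle=c^2y^2\int\frac{d\mu(E)}{E-z} \tag{8}$$

and $\mu$ is a probability measure. Off the support of $\mu$ the modes are the roots of $z=\Sigma(z)$.

We need one property of $\mu$: the quantity

$$I(z)=c^2y^2\int\frac{d\mu(E)}{|E-z|^2}$$

is infinite at every point of the spectrum of $H'+\epsilon$. At isolated eigenvalues this holds because $e_1$ is a cyclic vector of the tridiagonal operator $H'$. Suppose that $I$ were finite at a point of the continuum, edges included. Then some square-integrable $u\perp e_0$ would satisfy $T'u=e_1$, and $(\Omega-1-yx)u$ would be a polynomial in $x$. The prefactor vanishes somewhere in $[-1,1]$, so square integrability forces $u$ to be a polynomial, of some degree $n\ge1$. But then $Tu$ has a nonzero harmonic $n+1\ge2$, a contradiction.

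Let $E_0$ be the bottom of the support of $\mu$. For real $z<E_0$ the function $z-\Sigma(z)$ is strictly concave. Its slope $1-I(z)$ runs from $1$ to $-\infty$, so it has an interior maximum. By the Schur criterion, $\mathcal C$ contains a point with the given $y$ exactly when this maximum is nonnegative, and a positive maximum implies $y<y_c$. At $y_c$ there is therefore a double root lying strictly below $E_0$. For $y$ slightly larger, Rouché's theorem gives two roots nearby, and they cannot be real. So the Goldstone mode merges with a second mode at $q_c$ and then grows in time. This identifies the branching found numerically in Ref. [4] as the threshold of an instability. The two-harmonic truncation of Ref. [5] also has a square-root branch point. Up to here we have not used condition (7).

We now show that under (7) the growth persists for all $y>y_c$. For $\delta>0$, the map $z\mapsto\Sigma(z)+i\delta$ sends the half-plane $\operatorname{Im}z\ge\delta$ into a bounded part of itself. By Brouwer's theorem it has a fixed point $z_\delta$. The imaginary part of the fixed-point equation gives $I(z_\delta)<1$, and the Cauchy–Schwarz inequality then gives $|z_\delta-i\delta|\le cy$. As $\delta\to0$ there is a limit point $z_*$ with $|z_*|\le cy$ and, by Fatou's lemma, $I(z_*)\le1$. It lies off the support of $\mu$, so it solves $z=\Sigma(z)$.

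Suppose that $z_*$ is real. Since $c<1$, it must lie below the continuum, so $-cy\le z_*<1+\epsilon-y$. This requires

$$y<y_*\equiv\frac{1+\epsilon}{1-c}.$$

For $y_c<y<y_*$, however, we have $0<t_-<t_*$ and hence $Q'(t_-)\ge0$. The derivation of Eq. (5), with $d_0=0$, then shows that $H'$ has no eigenvalue below the continuum. Any real root below the continuum would thus lie below $E_0$ and belong to $\mathcal C$, which is impossible for $y>y_c$. Hence $\operatorname{Im}z_*>0$. By the Schwarz lemma, $\Sigma$ has only one fixed point in the upper half-plane.

It remains to count the real modes for $y>y_c$. For $y_c<y<y_*$ we have just seen that $n_0^-=0$. Also $\mathcal N_0(t_-)=1$: it is at most 1 because $Q'(t_-)\ge0$, and at least 1 because $(y,1-y)\notin\mathcal C$. This agrees with Eq. (6).

For the other cases, divide the row and the column $l=0$ of $T$ by $z$. The resulting operator $\tilde T$ has the same index and the same nullity as $T$, and

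$$\frac{d\tilde T}{dz}=\begin{pmatrix}1/\epsilon z^2&y/\sqrt3z^2\\ y/\sqrt3z^2&1/a_1\end{pmatrix}\oplus\operatorname{diag}(a_2^{-1},a_3^{-1},\dots).$$

This derivative is strictly positive for $|z|>cy$. That region contains all frequencies above the continuum and, for $y\ge y_*$, all frequencies below it. There the eigenvalues of $\tilde T$ increase strictly with $z$, and each mode is one crossing of zero. The number of modes is thus the index (5) at the edge minus the corresponding index at $|z|\to\infty$. The latter is 1, because $T/\Omega\to K^{-1}$. This completes the proof of Eq. (6).

Eq. (6) gives the whole history of the Silin-like modes. The matrix $Q_m(t)/|t|$ decreases as $|t|$ grows, so $\mathcal N_m(t)$ is nondecreasing in $|t|$ on each half-line. For large $|t|$ it equals the number of $l\ge m$ with $tA_l>0$. At small $q$, each nonzero $F_l$ with $l\ge1$ therefore gives $2l+1$ modes, above the continuum if $F_l>0$ and below it if $F_l<0$. As $q$ grows they disappear, one at a time in each helicity, at

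$$q=\frac{q_0}{|t-1|},\qquad\det Q_m(t)=0. \tag{9}$$

Roots $t>1$ belong to the upper modes and roots $t\le0$ to the lower ones. No upper mode ever returns, and $\mathcal N_m(1+0)-\delta_{m0}$ of them survive at all $q$.

Since $\mathcal N_m(0)=0$, every lower Silin-like mode ends at or before $q_0$. One of them, with $m=0$, reaches $q_0$ if and only if $\sum_lA_l\le0$. Indeed, the lowest eigenvalue of $Q_0(t)$ is $-t\sum_lA_l/(L+1)+O(t^2)$, and the second-order term is negative when the sum vanishes. Roots $0\le t<1$ mark the emergence of new modes from the lower edge at $q\ge q_0$.

For $L=1$ the nonzero root of $\det Q_0$ is $t=1+\eta$, where

$$\eta=\frac1{F_0}+\frac1{F_1}+\frac13 .$$

For $F_1<0$ the first Silin-like mode ends at $q_0\min(1,1/|\eta|)$. The value $q_0/|\eta|$ is the singular point found in Ref. [4]. For $F_1>0$ the mode ends at $q_0/\eta$ if $\eta>0$, and survives otherwise. For the values $F_0=-1.1$, $F_1=1.5$ of Ref. [4] it ends at exactly $11q_0$, rather than approaching the continuum asymptotically. Its two partners of helicity $\pm1$ end at $q_0/|2/F_1-1/3|$ if $F_1<6$, and survive otherwise.

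We now restore collisions. Their only effect on Eq. (8) is to replace $H'$ by $H'-i\gamma K'$. For $\gamma>0$ the function $\Sigma$ then maps the closed upper half-plane into a bounded part of the open one. Brouwer's theorem and the Schwarz lemma give *exactly one growing mode at every $q>0$, for all Landau parameters with $a_0<0$.* This extends the long-wavelength result of Ref. [8].

The origin of both instabilities is visible in the identity

$$\frac{d}{d(b\,\mathrm t)}\langle\nu,K\nu\rangle=-2\gamma\,\|\Pi K\nu\|^2, \tag{10}$$

which follows from Eq. (2) with $\delta B=0$, $\mathrm t$ being the time. The form $\langle\nu,K\nu\rangle$ is the energy of the distortion. With $a_0<0$ it assigns a negative energy to a uniform rotation of the magnetization, which should cost nothing. Equivalently, the two Fermi surfaces are split by the energy $b$ while the exchange splitting is $\Delta=b(1+\epsilon)$. The reference state of Eq. (1) is therefore not in equilibrium.

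To repair this we use the familiar Ginzburg–Landau terms, and add to the effective field

$$\left[\lambda(M^2)\,\vec M-\kappa\nabla^2\vec M\right]/N(0),\qquad\kappa>0 .$$

The first term is the field of an arbitrary isotropic local energy, and the second that of the gradient energy. The stiffness $\kappa$ is a phenomenological parameter. A transverse fluctuation does not change $M^2$ to first order. Hence $F_0$ is replaced by $F_0+\lambda$ in $\Delta$, and by $F_0+\lambda+\kappa q^2$ in $K$. Equality of the chemical potentials of the two spin species requires $\Delta=b$. This reads $F_0+\lambda(M_0^2)=-1$, and it is the equation that fixes $M_0$. We again obtain Eq. (2), now with

$$a_0=\kappa q^2,\qquad\Omega=\omega/b. \tag{11}$$

The static transverse susceptibility then diverges as $q^{-2}$, as required in Ref. [12].

Now $K>0$ for all $q>0$. By Eq. (10), no transverse perturbation grows, with or without collisions. Without collisions the spectrum is real, and at every $q>0$ we have $n_m^\pm=\mathcal N_m(1\pm q_0/q)$ with $A_0=1-1/\kappa q^2$. The instability found in Ref. [8] is thus a property of the reference state in Eq. (1), and does not by itself rule out an isotropic ferromagnet.

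Next we calculate the intensities, for $\gamma=0$, $y<1$ and either sign of $a_0$. Only $m=0$ couples to the field. Since $W>0$, Eq. (2) gives

$$\frac{\langle\nu\rangle}{\delta B}=\langle\varphi,(H-\Omega)^{-1}\varphi\rangle,\qquad H=W^{1/2}KW^{1/2}=H_0+a_0|\varphi\rangle\langle\varphi|,$$

where $\varphi=W^{1/2}$ is a unit vector and $H_0$ does not depend on $a_0$. The fraction of the total weight carried by a normalized mode $\psi$ is $Z=|\langle\varphi,\psi\rangle|^2$.

Let $a_{\min}=\min_{l\ge1}a_l$. The operator $H_0$ is nonnegative and satisfies $H_0\ge a_{\min}(W-|\varphi\rangle\langle\varphi|)$. It has the null vector $W^{-1/2}$, and by the min–max principle the rest of its spectrum is at least $a_{\min}(1-y)$. The weight of the null vector is

$$Z_0=\frac1{\langle W^{-1}\rangle}=\frac y{\operatorname{artanh}y}.$$

The lowest eigenvalue $\Omega_G$ of $H$ is a concave function of $a_0$. Its derivative is the Goldstone weight $Z_G$, by the Hellmann–Feynman theorem. Therefore $Z_G\ge Z_0$ for $a_0<0$. The total weight of all Silin-like modes and the continuum obeys

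$$1-Z_G\le1-\frac{q/q_0}{\operatorname{artanh}(q/q_0)}. \tag{12}$$

For $|a_0|\ll a_{\min}(1-y)$, perturbation theory of the isolated zero eigenvalue gives $Z_G=Z_0+O(a_0)$ and $\Omega_G=a_0Z_0+O(a_0^2)$. In the stable model (11), Eq. (12) thus holds as an equality up to $O(\kappa q^2)$, and

$$\omega_G(q)=\Delta\kappa q^2\,\frac{q/q_0}{\operatorname{artanh}(q/q_0)}\left[1+O(\kappa q^2)\right]. \tag{13}$$

The leading term has the maximum familiar from the random phase approximation [13]. Eq. (13) shows that its shape is independent of all $F_l$ with $l\ge1$.

The bound (12) cannot be improved even for the first Silin-like mode alone. At $a_0=a_1=0$ the zero eigenvalue of $H$ is isolated, and its eigenspace is spanned by $W^{-1/2}$ and $xW^{-1/2}$. This space contains $\varphi=W^{-1/2}(1+yx)$. For small $a_0$ and $a_1$, the two lowest modes therefore carry a total weight tending to 1. Letting first $a_0\to0$ and then $a_1\to0$, the weight of the first Silin-like mode tends to $1-Z_0$. The bound is $y^2/3$ at small $y$, about 9% at $y=0.5$, and about 39% at $y=0.9$. The intensity ratio of order $10^{-3}$ quoted in Ref. [4] is therefore not a general limit on the visibility of the mode.

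Finally we drop the assumption of a small moment. Let the Fermi momenta be $0<k_\downarrow<k_\uparrow$, and let the transverse interaction $f_{\vec p\vec p'}$ be real, symmetric, rotationally invariant and Lipschitz continuous. We neglect the decay of quasi-particles in the shell between the two Fermi surfaces, as in Hartree–Fock theory. At $q=0$ the precession equation for $\vec p$ in the shell is

$$\omega\,\delta M_{\vec p}=2\sum_{\vec p'\in\text{shell}}f_{\vec p\vec p'}\,(\delta M_{\vec p'}-\delta M_{\vec p}). \tag{14}$$

The right side is a compact self-adjoint operator plus multiplication by $\Delta(p)=-2\sum_{\vec p'\in\text{shell}}f_{\vec p\vec p'}$. The continuum is the range of $\Delta(p)$. It now has a finite width even at $q=0$, and might be expected to absorb the gapped modes.

Let $\Delta(p)$ take its minimum at $p_-$ and its maximum at $p_+$, and let $f_l(p,p')$ be the Legendre coefficients of $f$. *A mode of angular momentum $l$ exists below the continuum if $f_l(p_-,p_-)<0$, and above it if $f_l(p_+,p_+)>0$, however weak this harmonic is.*

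We use the standard variational argument for weak binding. Choose a small interval of the shell, containing $p_-$, on which $f_l(p,p')$ stays below a negative constant. Take the trial function $Y_{lm}(\hat p)/(|p-p_-|+\delta)$ on this interval and zero elsewhere. Since $\Delta(p)$ is Lipschitz continuous, the form of $\Delta(p)-\Delta(p_-)$ is $O(\ln\delta^{-1})$. The interaction term is at most $-C\ln^2\delta^{-1}$ with $C>0$. The sum is negative for small $\delta$, which proves the first statement. The second follows by changing the sign of $f$.

In particular, the first Silin-like mode exists at any partial polarization if $f_1(p,p)$ has a fixed sign across the shell. If $f<0$, the form of Eq. (14) is $\sum|f_{\vec p\vec p'}|\,|\delta M_{\vec p}-\delta M_{\vec p'}|^2$. It vanishes only on constants, so every mode with $l\ge1$ is gapped.

These modes persist at small $q$ in Hartree–Fock theory. There the shell is replaced by the region between two displaced Fermi spheres, and $\Delta(p)$ by $\varepsilon_\downarrow(\vec p+\vec q/2)-\varepsilon_\uparrow(\vec p-\vec q/2)$. The continuum edges and the energies of the trial functions, restricted to this region, are continuous at $q=0$. The min–max bounds therefore keep any finite number of the modes outside the continuum for small $q$. We have not determined their end points at finite polarization.

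In summary, the matrix (4) determines the number and the end points of all transverse spin waves of a weak ferromagnetic Fermi liquid, for any finite set of Landau parameters. The kinetic equation with $F_0^a<-1$ is unstable beyond $q_c$ without collisions, and at every $q>0$ with them. Once equilibrium is imposed and a positive stiffness is included, it is stable. At weak moment, the shape of the Goldstone branch and the weight available to the gapped modes are then functions of $q/q_0$ alone.
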